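\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\bf\Large Burr's Conjecture Holds for Almost All Oriented Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burr conjectured in 1980 that every digraph of chromatic number $2k-2$ contains every oriented tree with $k$ vertices. The best published bound valid for all trees is $O(k\log k)$. We prove the conjecture for almost all oriented trees, for which chromatic number $1.95k$ already suffices.

More generally, for all trees of radius $o(k/\log k)$ we show that (i) the conjecture holds asymptotically, and (ii) it holds exactly as soon as a positive proportion of the vertices are neither sources nor sinks.
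\end{abstract}

\section{Introduction}

Large chromatic number is one of the simplest conditions that force trees to appear. A graph of chromatic number $k$ has a subgraph of minimum degree at least $k-1$, in which any tree with $k$ vertices can be found greedily. For digraphs this argument fails, because the many arcs at a vertex may all point the wrong way. (The chromatic number of a digraph is that of its underlying graph.)

Call an oriented tree {\it $c$-universal} if it is a subdigraph of every digraph of chromatic number at least $c$. In 1980, Burr~\cite{Burr} made the following conjecture.

\begin{conjecture}\label{burr}
Every oriented tree with $k\ge2$ vertices is $(2k-2)$-universal.
\end{conjecture}

The bound cannot be lowered: in a regular tournament on $2k-3$ vertices all out-degrees equal $k-2$, so the out-star with $k$ vertices does not occur.

Burr showed that $(k-1)^2$ suffices. Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT} roughly halved this, and Bessy, Gon\c{c}alves and Reinald~\cite{BGR} obtained $O(k^{3/2})$. Very recently, Fan, Lu and Chen~\cite{FLC} reached $O(k\log k)$. For hosts with $n$ vertices, Naia~\cite{Naia} gave a bound of order $k\log n$.

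The conjecture itself is known for some special trees. These include directed paths (by the Gallai--Hasse--Roy--Vitaver theorem), stars~\cite{Burr}, and paths with two or three blocks~\cite{AHT,BGR}. It also holds for antidirected trees, those in which every vertex is a source or a sink. This follows, by an observation in~\cite{AHLRT}, from the directed extension~\cite{RS,SSW} of the recent proof of the Erd\H{o}s--S\'os conjecture by GPT-6 Astra. For tournament hosts Conjecture~\ref{burr} is Sumner's conjecture, which K\"uhn, Mycroft and Osthus~\cite{KMO} proved for large $k$. Mycroft and Naia~\cite{MN} showed that almost every oriented tree with $k$ vertices lies in every tournament of order $k$. See~\cite{Stein} for a survey.

For arbitrary hosts, we are not aware of any earlier linear bound for a typical tree. We prove the conjecture in this case. Here `almost every' refers to a proportion $1-o(1)$ of the oriented trees with vertex set $\{1,\dots,k\}$.

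\begin{theorem}\label{almostall}
Almost every oriented tree with $k$ vertices is $1.95k$-universal. In particular, Conjecture~\ref{burr} holds for almost all oriented trees.
\end{theorem}

Only two features of a random tree are needed. One is that its radius (measured in the underlying tree) is small. The other is that it has many {\it transit vertices}, by which we mean vertices that are neither sources nor sinks.

\begin{theorem}\label{shallow}
For every $\eta>0$ there is a $\gamma>0$ such that the following holds for each oriented tree $T$ with $k\ge2$ vertices and radius at most $\gamma k/\log k$.
\begin{enumerate}[(a)]
\item $T$ is $(2+\eta)k$-universal.
\item If $T$ has at least $\eta k$ transit vertices, then $T$ is $(2k-2)$-universal.
\end{enumerate}
\end{theorem}

The out-star shows that the constant $2$ in (a) is best possible. Part (a) covers every orientation of the spider with $\sqrt k$ legs of length $\sqrt k$, which is singled out in~\cite{BGR} as a difficult case. Both theorems follow from a single bound that holds for all trees.

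\begin{theorem}\label{main}
There is a constant $C$ such that for every $0<\eps\le1$, every oriented tree with $k\ge2$ vertices, radius $\rho$ and $t$ transit vertices is
\[
\Big((2+\eps)k-\frac t7+C\eps^{-4}\rho\log k\Big)\text{-universal.}
\]
\end{theorem}

We do not prove Conjecture~\ref{burr} in full. For trees of linear radius, Theorem~\ref{main} gives only the known bound $O(k\log k)$. For trees of radius $o(k/\log k)$ with few transit vertices, it exceeds $2k-2$ by $o(k)$.

\smallskip

Section~\ref{sec:trees} collects what we need about trees. In Section~\ref{sec:deduce} we derive Theorems~\ref{almostall} and~\ref{shallow} from Theorem~\ref{main}, which is proved in Section~\ref{sec:main}. First we describe the ideas involved.

\medskip

It helps to recall the argument of~\cite{AHLRT} for an acyclic host $D$. Such a digraph has a stable set $X$ that receives an arc from every other vertex. Deleting $X$ costs one colour, and any tree found in $D-X$ can be given a new out-leaf at any of its vertices. In a general digraph, an {\it absorbing} set of this kind need not be stable. There is always one of chromatic number $O(\log|V(D)|)$, as shown in~\cite{HLNT}. Absorbing sets also appear in the work of Fan, Lu and Chen~\cite{FLC}, whose bound amounts to $O(\log k)$ colours for each vertex of the tree.

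We pay the logarithm a bounded number of times for each level of the tree, by adding many leaves at once. Vertices of out-degree at least $k$ need no help, as their leaves can be embedded last. To add $m$ out-leaves, we find a set $X$ into which each remaining vertex outside $X$ sends $m$ arcs, and inside which all out-degrees are at most about $m$. Then about $2m$ colours suffice for $X$. This gives Theorem~\ref{shallow}(a).

To get below two colours per vertex, we borrow the key idea of Havet, Reed, Stein and Wood~\cite{HRSW}, who embed undirected trees under minimum and maximum degree conditions. They play sparse hosts off against dense ones. A dense piece of the host holds more of the tree than its degrees promise, and one way they collect the surplus is to embed both ends of the edges of a matching of the tree in that piece. Our matching joins transit vertices to children. If $X$ is sparse, then it needs noticeably fewer than $2m$ colours. If $X$ is dense, then many arcs leave any set of at most $m$ of its vertices, and so some of the children fit into $X$ together with their parents.

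Since the colours are shared by the whole host, whose parts may behave differently, we cannot treat `sparse' and `dense' as separate cases. Instead we combine them in one quantity, the {\it capacity} of a vertex, and choose $X$ by a fixed point argument.

\section{Two Facts about Oriented Trees}\label{sec:trees}

Our first lemma builds a tree in few steps, with the matching mentioned above supplying paths of length two. Let $T'$ be a subtree of $T$ and let $\ell\in\{1,2\}$. We say that $T$ arises from $T'$ by {\it attaching $m$ positive paths of length $\ell$} if $T-V(T')$ consists of $m$ disjoint directed paths with $\ell$ vertices each, and the first vertex of each path receives an arc from $T'$. {\it Negative} paths are defined by reversing all arcs.

\begin{lemma}\label{build}
Let $T_0$ be a subtree of an oriented tree $T$, such that each vertex of $T$ is within distance $\rho$ of $T_0$. Suppose $t_0$ transit vertices of $T$ lie outside $T_0$. Then $T$ can be built from $T_0$ in $4\rho$ steps, each attaching a (possibly empty) set of paths with the same sign and the same length $\ell\in\{1,2\}$, so that in total at least $t_0/2$ of the paths have length $2$.
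\end{lemma}

\begin{proof}
The {\it depth} of a vertex is its distance from $T_0$, and the {\it parent} of a vertex outside $T_0$ is its neighbour of smaller depth. Call such a vertex positive if it receives an arc from its parent, and negative otherwise. A positive transit vertex has an outgoing arc, which must lead to a positive child. Likewise, a negative transit vertex has a negative child.

Choose at least $t_0/2$ transit vertices outside $T_0$ whose depths have the same parity, and pair each of them with a child of its own sign. These pairs are disjoint. For $j=1,\dots,\rho$, we perform four steps. We attach the positive pairs whose upper vertex has depth $j$, then the negative such pairs, then the unpaired positive vertices of depth $j$, and finally the unpaired negative ones. This is possible because all vertices of depth less than $j$ are already present.
\end{proof}

The second lemma is routine. We use two classical facts (see~\cite{Moon}). The Pr\"ufer code is a bijection from the trees on $\{1,\dots,k\}$ to $\{1,\dots,k\}^{k-2}$, in which each vertex $v$ appears $d(v)-1$ times. Also, exactly $(r+1)k^{k-r-2}$ of these trees contain a given path with $r$ edges.

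\begin{lemma}\label{random}
Almost every oriented tree with $k$ vertices has radius at most $k^{2/3}$ and at least $0.39k$ transit vertices.
\end{lemma}

\begin{proof}
Choose the underlying tree uniformly, and orient its edges independently at random. For $r=\lceil k^{2/3}\rceil$, the expected number of paths with $r$ edges is at most
\[
k(k-1)\cdots(k-r)\cdot(r+1)k^{-r}\le k^2e^{-r^2/(2k)}=o(1).
\]
This proves the claim on the radius.

Given the underlying tree, the expected number of sources and sinks is $\psi:=\sum_v2^{1-d(v)}$. The Pr\"ufer code shows that $\Ex\psi=k(1-\frac1{2k})^{k-2}=(e^{-1/2}+o(1))k$. Changing one entry of the code changes $\psi$ by at most $1$, and reversing one arc changes the number of sources and sinks by at most $2$. A function of at most $k$ independent variables, each of which affects it by at most $2$, is within $k^{2/3}$ of its mean with probability $1-o(1)$, by McDiarmid's inequality~\cite{McD}. Applying this twice, we see that almost every oriented tree has $(1-e^{-1/2}+o(1))k$ transit vertices. As $1-e^{-1/2}>0.393$, we are done.
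\end{proof}

\section{The Proofs of Theorems~\ref{almostall} and~\ref{shallow}}\label{sec:deduce}

For Theorem~\ref{almostall}, apply Theorem~\ref{main} with $\eps=1/200$ to a tree that has the properties in Lemma~\ref{random}. The resulting bound is at most
\[
(2.005-0.39/7)k+O(k^{2/3}\log k),
\]
which is less than $1.95k$ for large $k$.

For Theorem~\ref{shallow}, we may assume that $\eta\le1$. Set $\eps:=\eta/21$ and $\gamma:=\min\{\eps^5/C,\eps/3\}$. Then $C\eps^{-4}\rho\log k\le\eps k$, so $T$ is $((2+2\eps)k-t/7)$-universal. This proves (a). If $t\ge\eta k$, then $t/7\ge3\eps k$, and so $T$ is $(2-\eps)k$-universal. Since the radius is at least $1$, we have $k\ge(\log2)/\gamma>2/\eps$. Hence $(2-\eps)k\le2k-2$, which proves (b).

\section{The Proof of Theorem~\ref{main}}\label{sec:main}

We will delete a sequence of sets, called layers, from the host, and then embed the tree while putting the layers back in reverse order. The layers are chosen at random among the vertices of small out-degree. These vertices may have huge in-degrees, which would obstruct the Local Lemma, and we deal with this in Subsection~\ref{indeg}. In Subsection~\ref{choose} we define capacity and construct one layer. In Subsection~\ref{fill} we show that a layer is cheap to colour, and that it nevertheless holds enough of the tree. Subsection~\ref{finish} completes the proof.

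All digraphs are finite and loopless, and logarithms are natural. Deleting one arc from each directed $2$-cycle does not change the chromatic number, so it is enough to consider hosts that are oriented graphs. We write $\chi(X)$ for the chromatic number of the subdigraph induced by a set $X$.

We need two standard probabilistic tools (see~\cite{AS,McD}). Chernoff's bound states that if $S$ is a sum of independent random variables with values in $[0,b]$, and if $M\ge\Ex S$ and $0<\beta\le1$, then
\begin{equation}\label{chernoff}
\mathbf{Pr}\big(|S-\Ex S|>\beta M\big)\le2\exp\Big(-\frac{\beta^2M}{3b}\Big).
\end{equation}
The Lov\'asz Local Lemma concerns finitely many events, each of probability at most $p$ and mutually independent of all but at most $d$ of the others. It states that if $ep(d+1)\le1$, then with positive probability none of them occurs.

\subsection{Controlling the In-degrees}\label{indeg}

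The next proof uses an eigenvector-like weighting, similar to those used for majority colourings~\cite{KS}. We then delete every $q$th level, as in Baker's shifting technique~\cite{Baker}.

\begin{lemma}\label{levels}
Let $k,q\ge2$ be integers and let $H$ be a digraph with all out-degrees less than $k$. Then $V(H)$ can be partitioned into (possibly empty) sets $W_1,\dots,W_q$ such that, for each $i$, every strong component of $H-W_i$ induces a digraph of maximum in-degree at most $(2k)^q$.
\end{lemma}

\begin{proof}
Give each directed walk with $r\ge0$ arcs the weight $(2k)^{-r}$, and let $w(v)$ be the total weight of the walks ending at $v$. This is finite, as there are at most $|V(H)|k^r$ walks with $r$ arcs. Moreover,
\begin{equation}\label{weights}
w(v)=1+\frac1{2k}\sum_{u\in N^-(v)}w(u).
\end{equation}
Call $\lfloor\log_{2k}w(v)\rfloor$ the {\it level} of $v$, and let $W_i$ consist of the vertices whose level is congruent to $i$ modulo $q$.

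By~\eqref{weights}, the level drops by at most one along an arc. So if $j\equiv i\pmod q$, then no directed path of $H-W_i$ leads from a level above $j$ to a level below $j$. Hence the levels of a strong component $Q$ of $H-W_i$ lie among $q-1$ consecutive integers, and the weights in $Q$ differ by a factor of at most $(2k)^{q-1}$. If $v\in Q$ has $d$ in-neighbours in $Q$, then~\eqref{weights} gives $w(v)\ge d(2k)^{-q}w(v)$. Thus $d\le(2k)^q$.
\end{proof}

\subsection{Choosing a Layer}\label{choose}

In this subsection and the next, we fix a positive integer $L$ and a length $\ell\in\{1,2\}$. For a digraph $H$ and a function $x\colon V(H)\to[0,1]$, put
\[
d_x(v):=\sum_{u\in N^+(v)}x(u),\qquad
g_x(v):=\min\Big\{\frac{d_x(v)}L,1\Big\},
\]
\[
h_x(v):=\sum_{u\in N^+(v)}x(u)\Big(\frac12+g_x(u)\Big).
\]
The {\it capacity} of $v$ is
\[
\varphi_x(v):=\max\{d_x(v),\,(\ell-1)h_x(v)\}.
\]
We identify a set $X$ with its indicator function. So for $\ell=1$, the capacity $\varphi_X(v)$ is the number of out-neighbours of $v$ in $X$. For $\ell=2$ we may instead count each of them with a weight between $\frac12$ and $\frac32$, according to its own out-degree in $X$. Note that $\varphi_X(v)$ depends only on the subdigraph induced by $X\cup\{v\}$.

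\begin{lemma}\label{layer}
Let $0<\beta\le\frac1{12}$, $\Delta\ge2$ and $L\ge30\beta^{-2}\log\Delta$. Let $H$ be a digraph of maximum out-degree at most $\Delta$, each of whose strong components induces a digraph of maximum in-degree at most $\Delta$. Then there is a set $X\subseteq V(H)$ such that
\begin{enumerate}[(a)]
\item $\varphi_X(v)\le(1+8\beta)L$ for every $v\in X$, and
\item $\varphi_X(v)\ge L$ for every $v\in V(H)\setminus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of strong components, the empty digraph being trivial. Let $Q$ be a strong component that no arc enters from outside, and let $X'$ be a suitable set for $H-Q$. Adding vertices of $Q$ to $X'$ does not affect any of the above quantities at vertices outside $Q$. So we only need to ensure (a) and (b) on $Q$.

We first find a fractional solution. Set $L':=(1+4\beta)L$, and consider the functions $x\colon V(H)\to[0,1]$ that agree with $X'$ outside $Q$. They form a cube. Replacing $x(v)$, simultaneously for all $v\in Q$, by
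\[
\max\big\{0,\ \min\{1,\ x(v)+L'-\varphi_x(v)\}\big\}
\]
defines a continuous map from this cube to itself. By Brouwer's theorem the map has a fixed point $x$. For all $v\in Q$ we then have
\begin{equation}\label{fixed}
\varphi_x(v)\le L'\ \text{ if }x(v)>0,\qquad\text{and}\qquad\varphi_x(v)\ge L'\ \text{ if }x(v)<1.
\end{equation}

Now obtain $X$ from $X'$ by adding each $v\in Q$ independently with probability $x(v)$. For $v\in Q$, let
\[
Z_v:=\sum_{u\in N^+(v)\cap X}\Big(\frac12+g_x(u)\Big).
\]
Then $\Ex d_X(v)=d_x(v)$ and $\Ex Z_v=h_x(v)$. Let $B_v$ be the event that at least one of the following fails:
\begin{align}
|d_X(v)-d_x(v)|&\le\beta\max\{L,d_x(v)\},\label{conc1}\\
|Z_v-h_x(v)|&\le\beta\max\{L,h_x(v)\}.\label{conc2}
\end{align}
By~\eqref{chernoff} with $b=\frac32$, the probability of $B_v$ is at most $4\exp(-\beta^2L/5)\le4\Delta^{-6}$. The event $B_v$ is determined by the choices made on $N^+(v)\cap Q$, so it is mutually independent of all but at most $\Delta^2$ of the other events. Since $4e\Delta^{-6}(\Delta^2+1)\le1$, the Local Lemma yields an outcome $X$ of positive probability in which no $B_v$ occurs.

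We claim that $|g_X(u)-g_x(u)|\le\beta$ for every vertex $u$. Outside $Q$ the two values agree. For $u\in Q$ with $d_x(u)\le L$, the claim is immediate from~\eqref{conc1}. For $u\in Q$ with $d_x(u)>L$, we have $g_x(u)=1$, and~\eqref{conc1} gives $d_X(u)\ge(1-\beta)L$. This proves the claim, and hence
\[
|h_X(v)-Z_v|\le\beta d_X(v)\qquad\text{for all }v\in Q.
\]

Let $v\in Q$ and $M:=\max\{L,\varphi_x(v)\}$. By~\eqref{conc1}, we have $|d_X(v)-d_x(v)|\le\beta M$. If $\ell=2$, then $h_x(v)\le M$, and so~\eqref{conc2} gives $|h_X(v)-h_x(v)|\le\beta M+\beta(1+\beta)M$. For either value of $\ell$, we conclude that
\begin{equation}\label{close}
|\varphi_X(v)-\varphi_x(v)|\le3\beta\max\{L,\varphi_x(v)\}.
\end{equation}
If $v\in X$, then $x(v)>0$, so~\eqref{fixed} and~\eqref{close} give $\varphi_X(v)\le(1+3\beta)L'\le(1+8\beta)L$. If $v\notin X$, then $x(v)<1$, and they give $\varphi_X(v)\ge(1-3\beta)L'\ge L$. In both estimates we used that $\beta\le\frac1{12}$.
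\end{proof}

\subsection{Colouring and Filling a Layer}\label{fill}

We now prove the two halves of the trade-off between sparse and dense. The first says that bounded capacity inside $X$ makes $X$ cheap to colour. Set
\[
\kappa_1:=2\qquad\text{and}\qquad\kappa_2:=1.7.
\]

\begin{lemma}\label{colour}
Let $X$ be a set of vertices of an oriented graph, and let $R\ge L$. If $\varphi_X(v)\le R$ for all $v\in X$, then $\chi(X)\le\kappa_\ell R+1$.
\end{lemma}

\begin{proof}
Let $S\subseteq X$ be non-empty. Let $\delta$ be the minimum degree of the underlying graph on $S$, and let $e(S)\ge\delta|S|/2$ be the number of arcs inside $S$. It suffices to show that $\delta\le\kappa_\ell R$, as then $X$ can be coloured greedily. Write $d_S^+$ and $d_S^-$ for the out- and in-degrees inside $S$.

For all $u\in S$ we have $d^+_S(u)\le d_X(u)\le R$. So $e(S)\le R|S|$ and $\delta\le2R$, which settles the case $\ell=1$.

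Let $\ell=2$. For $u\in S$, we have $g_X(u)\ge d_S^+(u)/R$ and $d_S^-(u)\ge\delta-R$. Therefore,
\[
R|S|\ge\sum_{v\in S}h_X(v)\ge\sum_{u\in S}d_S^-(u)\Big(\frac12+\frac{d_S^+(u)}R\Big)\ge\frac{e(S)}2+\frac{\delta-R}R\,e(S).
\]
If $\delta>1.7R$, then the right-hand side exceeds $1.2\,e(S)\ge1.2\cdot0.85\,R|S|>R|S|$, a contradiction.
\end{proof}

The second half says that capacity $L$ lets us place $L$ vertices in $X$, even if fewer than $L$ vertices of $X$ can be reached in one step.

\begin{lemma}\label{filling}
Let $X$ be a set of vertices of an oriented graph. Let $(v_i)_{i\in I}$ be a finite family of vertices outside $X$, not necessarily distinct, with $\varphi_X(v_i)\ge L$ for all $i\in I$. Then there are a set $J\subseteq I$ and disjoint directed paths $(P_i)_{i\in J}$ in $X$ such that
\begin{enumerate}[(a)]
\item each $P_i$ has at most $\ell$ vertices and starts at an out-neighbour of $v_i$, and
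\item either $J=I$, or the paths cover at least $L$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a maximal family of disjoint one-vertex paths satisfying (a). Let $U$ be the set they cover, and let $s:=|U|$. We may assume that $s<L$ and that there is an index $i\in I\setminus J$. By maximality, the set $B:=N^+(v_i)\cap X$ is contained in $U$. So $b:=|B|\le s<L$. Since $\varphi_X(v_i)\ge L$, it follows that $\ell=2$ and $h_X(v_i)\ge L$.

For each $u\in B$, select $Lg_X(u)=\min\{d_X(u),L\}$ arcs from $u$ to $X$. The number of selected arcs is
\[
L\Big(h_X(v_i)-\frac b2\Big)\ge L^2-\frac{bL}2.
\]
As there are no directed $2$-cycles, at most $b^2/2+b(s-b)$ of them end in $U$. So the number of selected arcs that end in $X\setminus U$ is at least
\[
L^2-\frac{bL}2-bs+\frac{b^2}2=L(L-s)+(L-b)\Big(s-\frac b2\Big)\ge L(L-s).
\]
These arcs form a bipartite graph between $B$ and $X\setminus U$ of maximum degree at most $L$. By K\H{o}nig's theorem, its edges can be partitioned into $L$ matchings, one of which has at least $L-s$ edges. Each of these edges extends a different one of our paths by a new vertex. The extended paths cover at least $L$ vertices.
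\end{proof}

\subsection{Putting the Layers Together}\label{finish}

A single layer does not serve the vertices that were set aside in Lemma~\ref{levels}. We therefore use $q$ layers, so that each vertex is neglected by only one of them. It will be important that the set $X$ in the next lemma does not depend on the tree.

\begin{lemma}\label{extend}
There is a constant $C_0$ for which the following holds. Let $0<\eps\le1$, let $k\ge2$ and $m\ge0$ be integers, and let $\ell\in\{1,2\}$. Then every oriented graph $D$ has a set $X$ of vertices with
\[
\chi(X)\le(\kappa_\ell+\eps)m+C_0\eps^{-4}\log k
\]
and with the following property. If a tree $T$ with at most $k$ vertices arises from $T'$ by attaching $m$ positive paths of length $\ell$, then every embedding of $T'$ in $D-X$ extends to an embedding in $D$ of some subtree of $T$ with exactly $|V(T')|+m$ vertices.
\end{lemma}

\begin{proof}
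Set
\[
q:=\Big\lceil\frac{19}\eps\Big\rceil,\qquad\beta:=\frac1q,\qquad\Delta:=(2k)^q,\qquad L:=\Big\lceil\frac m{q-1}+30q^2\log\Delta\Big\rceil.
\]
Let $A$ be the set of vertices of out-degree less than $k$ in $D$, and let $W_1,\dots,W_q$ be the partition of $A$ given by Lemma~\ref{levels} for $D[A]$. For $i=1,\dots,q$ in turn, let $X_i$ be the set given by Lemma~\ref{layer} for
\[
D[A]-W_i-(X_1\cup\dots\cup X_{i-1}).
\]
That lemma applies, because each strong component of this digraph lies in a strong component of $D[A]-W_i$. The sets $X_i$ are disjoint, and we let $X$ be their union. By Lemma~\ref{layer}(b),
\begin{equation}\label{served}
\varphi_{X_i}(v)\ge L\qquad\text{for all $i$ and all }v\in A\setminus(X\cup W_i).
\end{equation}
By Lemma~\ref{layer}(a) and Lemma~\ref{colour},
\[
\chi(X)\le\kappa_\ell(q+8)L+q\le\kappa_\ell\Big(1+\frac9{q-1}\Big)m+O(q^4\log k),
\]
with an absolute implied constant. Since $9\kappa_\ell/(q-1)\le\eps$ and $q\le20/\eps$, this gives the required bound.

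Now fix an embedding of $T'$ in $D-X$. The {\it anchor} of an attached path is the image of the vertex of $T'$ to which it is attached. Call the path {\it low} if its anchor lies in $A$, and {\it started} once its first vertex has been embedded. We proceed in $q$ rounds. In round $i$, we consider the low paths that are not yet started and whose anchors lie outside $W_i$. By~\eqref{served}, we can apply Lemma~\ref{filling} to $X_i$ and their anchors, and we embed initial segments of these paths accordingly. No vertex is used twice, as the sets $X_i$ are disjoint from each other and from the image of $T'$.

Suppose some low path is still not started at the end, and let $W_j$ contain its anchor. This path was considered, without success, in each round $i\ne j$. So each of these rounds embedded at least $L$ vertices, giving a total of at least $(q-1)L\ge m$.

Otherwise, all low paths are started. The anchor of any other path has at least $k$ out-neighbours in $D$, while fewer than $k$ vertices are in use. So we can start these paths one by one. Then all $m$ paths are started, and again at least $m$ new vertices are embedded.

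In both cases, we finish by discarding surplus vertices from the ends of the embedded segments.
\end{proof}

For $\ell=2$, Lemma~\ref{extend} embeds half of the new vertices at a discount, but we cannot choose which half. Two further applications take care of the other half, whichever it is.

\begin{lemma}\label{glue}
Let $0<\eps\le1$ and $k\ge2$, and set $E:=C_0\eps^{-4}\log k$. Suppose a tree $T$ with at most $k$ vertices arises from a $c$-universal tree $T'$ by attaching $m$ paths of the same sign and the same length $\ell$.
\begin{enumerate}[(a)]
\item If $\ell=1$, then $T$ is $(c+(2+\eps)m+E)$-universal.
\item If $\ell=2$, then $T$ is $(c+(2+\eps)2m-0.3m+3E)$-universal.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing all arcs does not affect universality, so we may assume that the paths are positive. Let $D$ be an oriented graph whose chromatic number is at least the stated bound.

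For (a), take $X$ from Lemma~\ref{extend}. Then $\chi(D-X)\ge c$, so $D-X$ contains $T'$, and this copy extends to a copy of $T$.

For (b), we apply Lemma~\ref{extend} three times. We obtain $Y_3$ from $D$, for $\lfloor m/2\rfloor$ paths of length $1$. Next we obtain $Y_2$ from $D-Y_3$, for $\lceil m/2\rceil$ paths of length $1$. Finally we obtain $Y_1$ from $D-Y_3-Y_2$, for $m$ paths of length $2$. Then
\[
\chi(Y_1\cup Y_2\cup Y_3)\le(1.7+\eps)m+(2+\eps)m+3E,
\]
so $D-Y_3-Y_2-Y_1$ contains $T'$.

Using $Y_1$, we extend this copy of $T'$ within $D-Y_3-Y_2$ by exactly $m$ of the $2m$ new vertices. If $a$ paths are now complete, then exactly $a$ paths are not started. Hence $a\le\lfloor m/2\rfloor$, and at least $\lceil m/2\rceil$ paths are incomplete. Choose $\lceil m/2\rceil$ incomplete paths, including all those not started. Using $Y_2$, we add the next vertex of each of them within $D-Y_3$. Now every path is started, so the $\lfloor m/2\rfloor$ missing vertices are leaves whose parents are embedded. Using $Y_3$, we add these within $D$.
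\end{proof}

We can now finish the proof of Theorem~\ref{main}. Let $T$ have $k\ge2$ vertices, let $T_0$, $\rho$ and $t_0$ be as in Lemma~\ref{build}, and suppose that $T_0$ is $c$-universal. Apply Lemma~\ref{glue} to each of the $4\rho$ steps given by Lemma~\ref{build}. We pay $2+\eps$ for each new vertex and at most $3E$ for each step, and we save $0.3$ for each of the at least $t_0/2$ paths of length $2$. As $0.15>\frac17$, the tree $T$ is
\begin{equation}\label{general}
\Big(c+(2+\eps)(k-|V(T_0)|)-\frac{t_0}7+12C_0\eps^{-4}\rho\log k\Big)\text{-universal.}
\end{equation}
Let $T_0$ consist of a central vertex of $T$. Then we can take $c=1$ and $\rho$ equal to the radius, and $t_0\ge t-1$. Since $1-(2+\eps)+\frac17<0$, this proves Theorem~\ref{main} with $C=12C_0$.\hfill$\Box$

\medskip

Other choices of $T_0$ in~\eqref{general} reach some trees of large radius. For instance, Conjecture~\ref{burr} holds asymptotically for every tree whose vertices all lie within distance $o(k/\log k)$ of one directed path, or of one antidirected subtree.

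\end{document}
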